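\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\vr}{\varrho}
\newcommand{\bvr}{\bar\varrho}
\newcommand{\bu}{\bar u}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Dt}{\frac{\mathrm d}{\mathrm dt}}

\title{Analysis of the viscous shallow water and Navier--Stokes--Korteweg systems without the Bresch--Desjardins relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study compressible capillary fluids with friction whose viscosity coefficients vanish with the density and are not linked by the Bresch--Desjardins relation. The main example is the two-dimensional shallow water model with the stress tensor derived from the incompressible Navier--Stokes equations. On the torus in two and three dimensions we construct global weak solutions for all data of finite energy, vacuum included. The proof rests on a velocity offset of Aw--Rascle type that is chosen independently of the viscosity. In the presence of laminar friction we also prove weak--strong uniqueness.
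\end{abstract}

\section{Introduction}

Depth-averaged equations for thin layers of fluid have been in use since the work of Saint-Venant in 1871. Their viscous correction was derived from the free surface Navier--Stokes equations by Gerbeau and Perthame \cite{GP} in one horizontal dimension. Marche \cite{Ma} carried out the derivation in two dimensions and included surface tension. Over a flat bottom and without rotation, his model for the depth $\vr$ and the mean velocity $u$ reads
\begin{equation}\label{SW}
\left\{\begin{aligned}
&\pt\vr+\Div(\vr u)=0,\\
&\pt(\vr u)+\Div(\vr u\otimes u)+a\nabla\vr^2
=2\nu\Div\big(\vr Du+\vr\Div u\,\mathbb I\big)+\kappa\vr\nabla\Delta\vr-F(\vr,u).
\end{aligned}\right.
\end{equation}
Here $a,\nu,\kappa>0$, $Du$ is the symmetric part of $\nabla u$, and
\[
F(\vr,u)=r_0(\vr)u+r_1(\vr)\vr|u|u
\]
is the sum of the laminar and the turbulent bottom friction.

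We treat \eqref{SW} as a special case of the Navier--Stokes--Korteweg system
\begin{equation}\label{NSK}
\left\{\begin{aligned}
&\pt\vr+\Div(\vr u)=0,\\
&\pt(\vr u)+\Div(\vr u\otimes u)+\nabla p(\vr)
=\Div\big(\A(\vr)Du\big)+\kappa\vr\nabla\Delta\vr-F(\vr,u)
\end{aligned}\right.
\end{equation}
on $\T^d$, $d=2,3$, with $p(\vr)=a\vr^\gamma$ and $\gamma>1$. The viscosity $\A(s)$ is a self-adjoint operator on symmetric matrices that depends continuously on $s\ge0$. We assume that
\begin{equation}\label{HA}
c_0\frac{s^2}{1+s}|D|^2\le \A(s)D:D\le C_0\,s(1+s)|D|^2
\end{equation}
for some $c_0,C_0>0$ and all symmetric $D$, and that
\begin{equation}\label{HF}
r_0,r_1:[0,\infty)\to[0,\infty)\ \text{are bounded and continuous},\qquad r_0(0)+r_1(0)>0.
\end{equation}
The isotropic stress $2\mu(\vr)Du+\lambda(\vr)\Div u\,\mathbb I$ satisfies \eqref{HA} whenever
\[
\mu=\mu_0\vr^\alpha,\qquad \lambda=\lambda_0\vr^\alpha,\qquad 1\le\alpha\le2,\qquad \mu_0>0,\qquad 2\mu_0+d\lambda_0>0 .
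\]

For such viscosities the energy does not bound $u$ in $L^2(0,T;H^1)$. The constant-viscosity theory of Lions and Feireisl \cite{PLL,Fe}, and its recent extensions such as \cite{HPZ}, therefore do not apply. The large data theory in several dimensions is built instead on the entropy found by Bresch, Desjardins and Lin \cite{BDL,BD1}. This entropy is available under the Bresch--Desjardins (BD) relation
\begin{equation}\label{BD}
\lambda(\vr)=2\big(\vr\mu'(\vr)-\mu(\vr)\big).
\end{equation}
With it, Bresch and Desjardins \cite{BD1,BD2} obtained weak solutions of a shallow water model with capillarity and friction. Vasseur and Yu \cite{VY} and Li and Xin \cite{LX} dispensed with both of these terms, and Bresch, Vasseur and Yu \cite{BVY} treated nonlinear $\mu$. The result closest to ours is due to Antonelli and Spirito \cite{AS}, who solved the capillary system without friction for $\mu=\vr$ and $\lambda=0$.

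System \eqref{SW} has $\mu=\nu\vr$ and $\lambda=2\nu\vr$, whereas \eqref{BD} would require $\lambda=0$. In one dimension the two coefficients merge and this mismatch disappears; see \cite{GL,KLN}. In two dimensions, to the best of our knowledge, the existence of global weak solutions of \eqref{SW} for large data has remained open. We refer to \cite{Br} for a survey of these models.

Our first main result settles this problem. Under \eqref{HA} and \eqref{HF}, system \eqref{NSK} has a global weak solution for every initial datum of finite energy. We impose no relation between the viscosity coefficients and no isotropy. The initial BD entropy may be infinite.

The starting point is the two-velocity structure of the generalised Aw--Rascle model, as used by Chaudhuri, Gwiazda and Zatorska \cite{CGZ}. In that model the preferred velocity differs from the actual one by the gradient of a function of the density. This turns the continuity equation into a porous medium equation with drift, which yields an extra estimate of the density. We introduce such a second velocity for \eqref{NSK}, namely
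\begin{equation}\label{offset}
w=u+\nabla b(\vr),\qquad b(\vr)=\log(1+\vr).
\end{equation}
In the BD theory the offset is dictated by the viscosity, because the viscous term has to become a time derivative. The offset \eqref{offset} is adapted to the capillarity instead. Near vacuum it behaves like the Aw--Rascle offset $\nabla\vr$, and for large densities like the BD offset $\nabla\log\vr$. The capillary term then produces enough dissipation to absorb the entire viscous term by the Cauchy--Schwarz inequality. In the language of \cite{CGZ}, the Young measure generated by the density, its gradient and $\sqrt\vr u$ is a Dirac mass and has no concentration defect.

Our second main result is a weak--strong uniqueness principle. As in \cite{CGZ}, it is proved with a relative energy, here
\begin{equation}\label{rel}
\mathcal E(\vr,u\,|\,\bvr,\bu)=\int_{\T^d}\Big(\frac12\vr|u-\bu|^2+H(\vr\,|\,\bvr)+\frac\kappa2|\nabla(\vr-\bvr)|^2\Big)\,\mathrm dx,
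\end{equation}
where $H(\vr)=p(\vr)/(\gamma-1)$ and $H(\vr\,|\,\bvr)=H(\vr)-H(\bvr)-H'(\bvr)(\vr-\bvr)$. For this method we refer to Feireisl, Jin and Novotn\'y \cite{FJN}. The capillary part is handled as in Giesselmann, Lattanzio and Tzavaras \cite{GLT}. Relative entropies for degenerate viscosities satisfying \eqref{BD} were developed in \cite{BNV,BGL}.

One more ingredient comes from the thin film equation. The coercivity of the capillary term follows from an identity of Dal Passo, Garcke and Gr\"un \cite{DGG} and an inequality of Bernis type \cite{Be}. A connection between the BD entropy and thin film entropies was pointed out in \cite{BCMNS}.

\section{Definition of solution and main results}

We write $Q_T=(0,T)\times\T^d$. Integrals without a specified domain are taken over $\T^d$. Our conventions are $(\nabla u)_{ik}=\partial_ku_i$, $(\Div(u\otimes j))_i=\partial_k(u_ij_k)$ and $Wu=\nabla u-Du$. We also set
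\[
\omega(s)=\frac{s^2}{1+s}.
\]

\subsection{Motivation: a-priori estimates}

The energy of \eqref{NSK} is
\[
E(\vr,u)=\int\Big(\frac12\vr|u|^2+H(\vr)+\frac\kappa2|\nabla\vr|^2\Big).
\]
The initial data are only required to satisfy
\begin{equation}\label{data}
\vr_0\ge0,\qquad \vr_0\in H^1(\T^d)\cap L^\gamma(\T^d),\qquad \sqrt{\vr_0}\,u_0\in L^2(\T^d).
\end{equation}
Smooth solutions obey
\[
\Dt E(\vr,u)+\int\big(\A(\vr)Du:Du+F(\vr,u)\cdot u\big)=0 .
\]
This gives no compactness for $\nabla\vr$, which enters the capillary stress quadratically. It also gives no bound on $Wu$.

In terms of the velocity \eqref{offset}, the continuity equation becomes
\[
\pt\vr+\Div(\vr w)=\Delta P(\vr),\qquad P'(s)=sb'(s),\quad P(0)=0 .
\]
Since $P(s)\approx s^2/2$ for small $s$, this is a porous medium equation with drift. We do not use the whole kinetic energy of $w$, but only its mixed term. For smooth solutions it satisfies
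\begin{multline}\label{formal}
\Dt\int\vr u\cdot\nabla b+\kappa\int\Delta\vr\,\Delta P+\int P|Wu|^2+\int\nabla p\cdot\nabla b\\
=\int\Big(P|Du|^2+(\vr P'-P)(\Div u)^2-\A Du:\nabla^2b-F\cdot\nabla b\Big).
\end{multline}
The second term on the left is the rate at which the porous medium flow dissipates capillary energy. If $P'$ is concave, it controls $\int P'|\nabla^2\vr|^2$.

Suppose that the viscosity has size $\mu(\vr)$. The right-hand side of \eqref{formal} can then be estimated provided that $P\lesssim\mu$ and $\mu\,(b')^2\lesssim P'$. For $\mu=\vr$ these requirements force $b'\approx1$ near vacuum and $b'\lesssim1/\vr$ at infinity. This explains the choice \eqref{offset}.

\subsection{Basic facts about the velocity offset}

We prove the inequalities behind \eqref{formal} in a form that also covers our approximation. For $\ep\in[0,1/2]$ put
\[
M(s)=s(1-\ep s),\qquad m(s)=\frac{M(s)}{1+s}=(1+\ep)\frac{s}{1+s}-\ep s,\qquad P(s)=\int_0^sm .
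\]
On $\{s\ge0:\ep s\le1\}$ we have $0\le m\le s/(1+s)$ and $m''=-2(1+\ep)(1+s)^{-3}$. In particular $m$ is concave, and
\begin{equation}\label{weights}
\tfrac12sm\le P\le\omega,\qquad sm=(1-\ep s)\omega,\qquad \omega\le sm+\ep s^2 .
\end{equation}

In the next two lemmas $\vr\in H^2(\T^d)$, $\vr\ge0$, $\ep\vr\le1$, $u\in H^1(\T^d)$ and $b=b(\vr)$. The constants do not depend on $\ep$. We use the notation
\begin{gather*}
Z=\int\frac{|\nabla\vr|^4}{(1+\vr)^2},\qquad \mathcal D=\int m|\nabla^2\vr|^2+Z,\\
\mathcal Y=\int\Big((1+\vr)^2\big(|\nabla u|^2+|u|^4\big)+\kappa|\Delta\vr|^2\Big).
\end{gather*}
Since $d\le3$, all integrals in the statements depend continuously on $(\vr,u)\in H^2\times H^1$. Mollification preserves the constraints on $\vr$, so it suffices to give the proofs for smooth functions.

\begin{lemma}\label{L1}
We have $Z\le16\|\Delta\vr\|_{L^2}^2$ and
\[
\int\Delta\vr\,\Div(m\nabla\vr)\ge c\,\mathcal D .
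\]
\end{lemma}

\begin{proof}
Let $J=\int m'|\nabla\vr|^2\Delta\vr$ and $X=\int m'\,\nabla^2\vr:\nabla\vr\otimes\nabla\vr$. Integrating the divergences of the fields $m'|\nabla\vr|^2\nabla\vr$ and $m(\nabla^2\vr\nabla\vr-\Delta\vr\nabla\vr)$ gives
\[
J+2X+\int m''|\nabla\vr|^4=0,\qquad X-J+\int m\big(|\nabla^2\vr|^2-|\Delta\vr|^2\big)=0 .
\]
Eliminating $X$, we arrive at the identity of \cite{DGG}:
\begin{equation}\label{DGG}
\int\Delta\vr\,\Div(m\nabla\vr)=\frac23\int m|\nabla^2\vr|^2+\frac13\int m|\Delta\vr|^2+\frac23(1+\ep)\int\frac{|\nabla\vr|^4}{(1+\vr)^3}.
\end{equation}
For any smooth $G$, integrating the divergence of $G(\vr)|\nabla\vr|^2\nabla\vr$ gives
\[
-\int G'(\vr)|\nabla\vr|^4\le4\int|G(\vr)|\,|\nabla^2\vr|\,|\nabla\vr|^2 .
\]
The choice $G=1/(1+s)$ yields $Z\le4\|\nabla^2\vr\|_{L^2}Z^{1/2}$, which is the first claim. For $G=m/(1+s)$ we have
\[
-G'(s)=\frac{(1+2\ep)s-1}{(1+s)^3}\ge\frac1{(1+s)^2}-\frac2{(1+s)^3}.
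\]
Since $m\le1$, it follows that
\[
Z\le2\int\frac{|\nabla\vr|^4}{(1+\vr)^3}+4\Big(\int m|\nabla^2\vr|^2\Big)^{1/2}Z^{1/2}.
\]
Hence $Z$ is bounded by a multiple of the right-hand side of \eqref{DGG}.
\end{proof}

\begin{lemma}\label{L2}
Let $j=Mu-\ep\nabla\vr$. Then
\[
\int\Big(u\otimes j:\nabla^2b+\frac{\Div(\vr u)\Div j}{1+\vr}\Big)
=\int\Big(P\big(|Du|^2-|Wu|^2\big)+(\vr m-P)(\Div u)^2\Big)+\ep\mathcal R,
\]
where $|\mathcal R|\le C\mathcal Y$.
\end{lemma}

\begin{proof}
We integrate the first term by parts and use $b'\Div(\vr u)=u\cdot\nabla b+\vr b'\Div u$. The two terms containing $(u\cdot\nabla b)\Div j$ cancel, so the left-hand side equals
\[
\int\vr b'\Div u\,\Div j-\int(\nabla u\,j)\cdot\nabla b .
\]
Now insert $j=Mu-\ep\nabla\vr$. We have $M\nabla b=\nabla P$, and two integrations by parts give
\[
-\int(\nabla u\,u)\cdot\nabla P=\int P\big(\nabla u:\nabla u^T-(\Div u)^2\big)-\int m\,(u\cdot\nabla\vr)\Div u .
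\]
Moreover $\nabla u:\nabla u^T=|Du|^2-|Wu|^2$ and $\vr b'M'-m=-\ep\omega$. This proves the formula with
\[
\mathcal R=\int\Big(\frac{\nabla u:\nabla\vr\otimes\nabla\vr}{1+\vr}-\frac{\vr}{1+\vr}\Div u\,\Delta\vr-\omega\,(u\cdot\nabla\vr)\Div u\Big).
\]
The last integrand is bounded by a multiple of
\[
\big((1+\vr)|\nabla u|\big)\,\big(\sqrt{1+\vr}\,|u|\big)\,\frac{|\nabla\vr|}{\sqrt{1+\vr}} .
\]
Young's inequality and Lemma \ref{L1} now give $|\mathcal R|\le C(\mathcal Y+Z)\le C\mathcal Y$.
\end{proof}

We shall also need the following case of \cite[Lemma 5.1]{PLL}.

\begin{lemma}\label{L3}
Let $f_n\rightharpoonup f$ and $h_n\rightharpoonup h$ weakly in $L^2(Q_T)$. Suppose that $\pt f_n$ is bounded in $L^1(0,T;W^{-k,1})$ for some $k$, and that
\[
\sup_n\|h_n(\cdot,\cdot+\xi)-h_n\|_{L^2(Q_T)}\to0\quad\text{as }\xi\to0 .
\]
Then $f_nh_n\to fh$ in the sense of distributions.
\end{lemma}

\subsection{Definition of the weak solution}

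For $\sigma\in H^1(\T^d)$ and a vector field $\phi\in C^2(\T^d)$ define
\[
\mathcal K(\sigma;\phi)=\int\Big(\nabla\sigma\otimes\nabla\sigma:\nabla\phi+\frac12|\nabla\sigma|^2\Div\phi+\sigma\nabla\sigma\cdot\nabla\Div\phi\Big).
\]
This equals $-\int\Delta\sigma\Div(\sigma\phi)$ if $\sigma\in H^2$, and $\int\sigma\nabla\Delta\sigma\cdot\phi$ if $\sigma\in C^3$.

\begin{df}\label{Def}
A pair of measurable functions $(\vr,u)$ on $(0,\infty)\times\T^d$, with $\vr\ge0$, is a weak solution of \eqref{NSK} with data \eqref{data} if the following conditions hold for every $T>0$.
\begin{itemize}
\item The unknowns satisfy
\begin{gather*}
\vr\in C([0,T];L^2)\cap L^\infty(0,T;H^1\cap L^\gamma),\\
\sqrt{1+\vr}\in L^4(0,T;W^{1,4}),\qquad \sqrt\vr\,u\in L^\infty(0,T;L^2).
\end{gather*}
\item There is a matrix field on $\{\vr>0\}$, denoted by $\nabla u$ and extended by zero, such that $\omega(\vr)|\nabla u|^2\in L^1(Q_T)$ and, in the sense of distributions,
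\begin{equation}\label{grad}
\nabla\big(g(\vr)u\big)=g(\vr)\nabla u+g'(\vr)\,u\otimes\nabla\vr\qquad\text{for all }g\in C_c^1(0,\infty).
\end{equation}
\item For all $\tau\in[0,T]$ and $\psi\in C^1([0,T]\times\T^d)$,
\begin{equation}\label{W1}
\int\vr\psi(\tau)-\int\vr_0\psi(0)=\int_0^\tau\!\!\int\big(\vr\pt\psi+\vr u\cdot\nabla\psi\big).
\end{equation}
\item For a.e.\ $\tau\in(0,T)$ and all $\phi\in C^1([0,T];C^2(\T^d))$,
\begin{multline}\label{W2}
\int\vr u\cdot\phi(\tau)-\int\vr_0u_0\cdot\phi(0)
=\int_0^\tau\!\!\int\big(\vr u\cdot\pt\phi+\vr u\otimes u:\nabla\phi+p(\vr)\Div\phi\big)\\
-\int_0^\tau\!\!\int\big(\A(\vr)Du:\nabla\phi+F(\vr,u)\cdot\phi\big)+\kappa\int_0^\tau\mathcal K(\vr;\phi).
\end{multline}
\item For a.e.\ $\tau\in(0,T)$,
\begin{equation}\label{W3}
E(\vr,u)(\tau)+\int_0^\tau\!\!\int\big(\A(\vr)Du:Du+F(\vr,u)\cdot u\big)\le E(\vr_0,u_0).
\end{equation}
\end{itemize}
\end{df}

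The test functions need not vanish on the vacuum set, and no defect measures appear. Since $W^{1,4}\subset L^\infty$, every weak solution has $\vr\in L^2(0,T;L^\infty)$.

\begin{rmk}\label{R:chain}
Suppose that $r_0(0)>0$. Then $1+s\le C(r_0(s)+s)$, so $\sqrt{1+\vr}\,u\in L^2(Q_T)$. In this case \eqref{grad} extends to every $g\in C^1(0,\infty)$ with
\[
|g(s)|\le Cs(1+s),\qquad |g'(s)|\le C(1+s),
\]
if we put $g(0)=g'(0)=0$. Indeed, apply \eqref{grad} to $\chi_kg$, where $\chi_k\in C_c^\infty(0,\infty)$, $0\le\chi_k\le1$, $\chi_k=1$ on $[1/k,k]$ and $|s\chi_k'|\le C$. We may let $k\to\infty$ by dominated convergence, because
\[
\vr(1+\vr)\big(|u|+|\nabla u|\big)+(1+\vr)|u||\nabla\vr|\in L^1(Q_T).
\]
In particular $\vr\nabla u=\nabla(\vr u)-u\otimes\nabla\vr$. This is the usual meaning of the viscous term in the degenerate theory.
\end{rmk}

\subsection{The main results}

\begin{thm}\label{T1}
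Let $d\in\{2,3\}$, $a,\kappa>0$ and $\gamma>1$, and assume \eqref{HA} and \eqref{HF}. For all initial data satisfying \eqref{data}, system \eqref{NSK} has a global weak solution in the sense of Definition \ref{Def}. In particular, this holds for the shallow water system \eqref{SW}.
\end{thm}

\begin{thm}\label{T2}
Assume in addition that $r_0(0)>0$, that $r_0,r_1\in C^1(0,\infty)$, and that $\A\in C^2(0,\infty)$ with $|\A'(s)|\le C(1+s)$. Let $(\bvr,\bu)\in C^1([0,T];C^3(\T^d))$ be a classical solution of \eqref{NSK} with $\bvr>0$. Then every weak solution with the initial data $(\bvr(0),\bu(0))$ equals $(\bvr,\bu)$ a.e.\ in $Q_T$.
\end{thm}

\begin{rmk}
Capillarity and friction are both part of the model \eqref{SW}, and the proof uses both. Either of the two friction terms suffices for Theorem \ref{T1}. Friction is needed only for \eqref{kinvac}, which keeps the kinetic energy from escaping into the vacuum. We make no claim for $F=0$, for $\kappa=0$, or for constant viscosities.
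\end{rmk}

The rest of the paper is organised as follows. Section \ref{S3} sets up the approximate problem. Section \ref{S4} removes the approximation and proves Theorem \ref{T1}. The relative energy inequality is derived in Section \ref{S5}, and Theorem \ref{T2} is proved in Section \ref{S6}.

\section{Existence of solutions: the approximation scheme}\label{S3}

The usual schemes regularise the density by a capillarity of high order. Tested with our offset, such a term has no sign. We use mass diffusion instead, with the matching flux in the momentum equation as in \cite{FV,CGZ}. We also replace the mobility $\vr$ by $M(\vr)$, which keeps the density bounded.

Fix $\ep\in(0,1/2]$ and set
\begin{align*}
j&=M(\vr)u-\ep\nabla\vr, & \mathbb S_\ep&=(1-\ep\vr)\A(\vr)Du+\ep(1+\vr)^2\nabla u,\\
p_\ep(\vr)&=\int_0^\vr(1-\ep s)p'(s)\,\mathrm ds, & F_\ep&=F(\vr,u)+\ep(1+\vr)^2|u|^2u .
\end{align*}
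The approximate system is
\begin{gather}
\pt\vr+\Div j=0,\label{A1}\\
\langle\pt(\vr u),\phi\rangle=\int\Big(u\otimes j:\nabla\phi+p_\ep\Div\phi-\kappa\Delta\vr\Div(M\phi)-\mathbb S_\ep:\nabla\phi-F_\ep\cdot\phi\Big).\label{A2}
\end{gather}
By truncation and mollification we choose smooth data with $0<\vr_{0,\ep}\le1/\ep$ and
\[
\vr_{0,\ep}\to\vr_0\ \text{ in }H^1\cap L^\gamma,\qquad \sqrt{\vr_{0,\ep}}\,u_{0,\ep}\to\sqrt{\vr_0}\,u_0\ \text{ in }L^2 .
\]
Then $E(\vr_{0,\ep},u_{0,\ep})\to E(\vr_0,u_0)$. The dissipation of the approximate system is
\[
\mathcal G=\int\Big((1-\ep\vr)\A(\vr)Du:Du+F(\vr,u)\cdot u\Big)+\ep\mathcal Y .
\]
Let $X_n$ be the space of vector-valued trigonometric polynomials of degree at most $n$, and let $\Pi_n$ be the $L^2$ projection onto $X_n$.

\begin{lemma}\label{L:Gal}
For every $n$ there are $u\in C^1([0,\infty);X_n)$ and a classical solution $\vr$ of \eqref{A1}, with $0<\vr\le1/\ep$, such that \eqref{A2} holds for all $\phi\in X_n$ and $(\vr,u)(0)=(\vr_{0,\ep},\Pi_nu_{0,\ep})$. Moreover,
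\begin{equation}\label{AE}
E(\vr,u)(\tau)+\int_0^\tau\mathcal G\le E(\vr,u)(0),\qquad
\Dt\int(-\log\vr)\le\frac1{4\ep}\int|u|^2 .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Given $u\in C([0,T];X_n)$, equation \eqref{A1} is the semilinear parabolic equation
\[
\pt\vr-\ep\Delta\vr+M'(\vr)u\cdot\nabla\vr+M(\vr)\Div u=0 .
\]
Since $M(1/\ep)=0$ and $0\le M(s)\le s$ on $[0,1/\ep]$, the comparison principle gives
\begin{equation}\label{max}
\min\vr_{0,\ep}\,\exp\Big(-\int_0^t\|\Div u\|_{L^\infty}\Big)\le\vr(t,x)\le\frac1\ep .
\end{equation}
By standard parabolic theory \cite{LSU} there is a unique classical solution. For every $k$, the map $u\mapsto\vr$ is bounded and continuous into $C^1([0,T];C^k)$.

\textbf{Step 2.} By \eqref{max}, the operator $\phi\mapsto\Pi_n(\vr\phi)$ is invertible on $X_n$. After integration in time, \eqref{A2} becomes a fixed point problem for $u$ in $C([0,T];X_n)$. For small $T$, the corresponding continuous map sends a closed ball around the initial velocity to a uniformly Lipschitz subset of that ball. Schauder's theorem gives a local solution, as in \cite[Chapter 7]{Fe}. It is $C^1$ in time by the equation.

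\textbf{Step 3.} Put $q=H'(\vr)-\kappa\Delta\vr$ and note that $\nabla p_\ep=M\nabla H'(\vr)$. Taking $\phi=u$ in \eqref{A2} and multiplying \eqref{A1} by $q$, we obtain
\begin{align*}
\Dt\int\frac12\vr|u|^2&=-\int Mu\cdot\nabla q-\int\big(\mathbb S_\ep:\nabla u+F_\ep\cdot u\big),\\
\Dt\int\Big(H(\vr)+\frac\kappa2|\nabla\vr|^2\Big)&=\int Mu\cdot\nabla q-\ep\int\big(H''(\vr)|\nabla\vr|^2+\kappa|\Delta\vr|^2\big).
\end{align*}
Their sum gives the first inequality in \eqref{AE}. The second follows from
\[
\Dt\int(-\log\vr)=\int(1-\ep\vr)\,u\cdot\nabla\log\vr-\ep\int|\nabla\log\vr|^2 .
\]
The energy inequality bounds $u$ in $L^4(0,T;X_n)$. Hence $\vr$ is bounded below by \eqref{max}, and the kinetic energy then bounds $u$ in $L^\infty(0,T;X_n)$. The solution is therefore global.
\end{proof}

\section{Passage to the limit with approximation parameters}\label{S4}

We first let $n\to\infty$ and then $\ep\to0$. The offset is used between the two limits, when it has become an admissible test function. We work on a fixed interval $(0,T)$ and pass to subsequences without relabelling. A diagonal argument gives limits defined for all times.

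\subsection{Passage to the limit $n\to\infty$}

For fixed $\ep$, Lemmas \ref{L:Gal} and \ref{L1} show that the Galerkin solutions $(\vr_n,u_n)$ are bounded in the class
\begin{equation}\label{class}
\begin{gathered}
0\le\vr\le1/\ep,\qquad \vr\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2),\qquad\nabla\vr\in L^4(Q_T),\\
u\in L^2(0,T;H^1)\cap L^4(Q_T).
\end{gathered}
\end{equation}
Consequently $\pt\vr_n=-\Div j_n$ is bounded in $L^2(Q_T)$. By the Aubin--Lions lemma \cite{Si},
\[
\vr_n\to\vr\quad\text{in }C([0,T];L^2)\cap L^2(0,T;H^1).
\]
By \eqref{AE}, $\log\vr_n$ is bounded in $L^\infty(0,T;L^1)$. Thus $\vr>0$ a.e.

The momentum $\vr_nu_n$ is bounded in $L^2(0,T;H^1)$. In \eqref{A2}, the coefficients of $\nabla\phi$ are bounded in $L^2(Q_T)$, and those of $\phi$ are bounded in $L^{4/3}(Q_T)$. Therefore $\pt\Pi_n(\vr_nu_n)$ is bounded in $L^{4/3}(0,T;H^{-1})$, and $\Pi_n(\vr_nu_n)$ is relatively compact in $L^2(Q_T)$. Also
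\[
\|(1-\Pi_n)(\vr_nu_n)\|_{L^2(Q_T)}\le C/n .
\]
It follows that $\vr_nu_n\to\vr u$ in $L^2(Q_T)$, where $u$ is the weak limit of $u_n$. Since $\vr>0$ a.e., we may assume that $u_n\to u$ a.e.

The terms of \eqref{A2} containing $\Delta\vr_n$ or $\nabla u_n$ are linear in these quantities, and their coefficients converge strongly in $L^2(Q_T)$. The other terms converge a.e.\ and are bounded in $L^{4/3}(Q_T)$.

We thus obtain a pair $(\vr_\ep,u_\ep)$ in the class \eqref{class}, with the data $(\vr_{0,\ep},u_{0,\ep})$. It satisfies \eqref{A1} a.e., and \eqref{A2} for all $\phi\in H^1$ at a.e.\ time. By lower semicontinuity,
\begin{equation}\label{Eeps}
E(\vr_\ep,u_\ep)(\tau)+\int_0^\tau\mathcal G\le E(\vr_{0,\ep},u_{0,\ep})\qquad\text{for a.e. }\tau .
\end{equation}

\subsection{Estimates independent of $\ep$}

From now on the constants do not depend on $\ep$. Mass conservation and \eqref{Eeps} give
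\begin{equation}\label{U1}
\|\vr_\ep\|_{L^\infty(0,T;H^1\cap L^\gamma)}+\|\sqrt{\vr_\ep}\,u_\ep\|_{L^\infty(0,T;L^2)}+\int_0^T\mathcal G\le C .
\end{equation}
The next lemma is the main estimate of the paper.

\begin{lemma}\label{L:key}
The solutions $(\vr_\ep,u_\ep)$ satisfy
\begin{equation}\label{U2}
\int_0^T\!\!\int\Big(m(\vr_\ep)|\nabla^2\vr_\ep|^2+\frac{|\nabla\vr_\ep|^4}{(1+\vr_\ep)^2}+\omega(\vr_\ep)|\nabla u_\ep|^2\Big)\le C .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $\ep$ from the unknowns.

\textbf{Step 1.} By \eqref{class}, both $\vr u$ and $\nabla b$ belong to $L^2(0,T;H^1)\cap L^4(Q_T)$. Their time derivatives belong to $L^2(0,T;H^{-1})+L^{4/3}(Q_T)$. For $\vr u$ this follows from \eqref{A2}, and for $\nabla b$ from
\[
\pt\nabla b=-\nabla\frac{\Div j}{1+\vr}.
\]
Mollification in space then shows that $\Lambda(t)=\int\vr u\cdot\nabla b$ agrees a.e.\ with an absolutely continuous function, whose derivative is given by the product rule. Moreover, by \eqref{U1},
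\[
|\Lambda|\le\|\sqrt\vr\,u\|_{L^2}\|\nabla\vr\|_{L^2}\le C .
\]

Take $\phi=\nabla b$ in \eqref{A2}. The pressure contributes $-\int p_\ep'b'|\nabla\vr|^2\le0$. The capillary term is $-\kappa\int\Delta\vr\Div(m\nabla\vr)$. The convective term and $\langle\pt\nabla b,\vr u\rangle$ add up to the expression in Lemma \ref{L2}. Lemmas \ref{L1} and \ref{L2}, together with \eqref{weights}, give
\begin{equation}\label{K1}
\Lambda'+c\kappa\mathcal D+\int P|Wu|^2\le C\int\omega|Du|^2+C\ep\mathcal Y+\Big|\int\mathbb S_\ep:\nabla^2b\Big|+\Big|\int F_\ep\cdot\nabla b\Big| .
\end{equation}

\textbf{Step 2.} By \eqref{weights} and the lower bound in \eqref{HA},
\begin{equation}\label{K2}
\int\omega|Du|^2\le C\mathcal G,\qquad \int\omega|Wu|^2\le2\int P|Wu|^2+\mathcal G .
\end{equation}
For the viscous term we use
\[
(1+\vr)|\nabla^2b|\le|\nabla^2\vr|+\frac{|\nabla\vr|^2}{1+\vr}.
\]
The upper bound in \eqref{HA} gives
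\[
\int(1-\ep\vr)\A\nabla^2b:\nabla^2b\le C_0\int m\,(1+\vr)^2|\nabla^2b|^2\le C\mathcal D .
\]
By the Cauchy--Schwarz inequality for $\A$, the physical part of $\mathbb S_\ep$ therefore contributes at most $C\mathcal G^{1/2}\mathcal D^{1/2}$.

The two artificial terms contribute at most
\[
\ep\int(1+\vr)|\nabla u|\Big(|\nabla^2\vr|+\frac{|\nabla\vr|^2}{1+\vr}\Big)+\ep\int\big(\sqrt{1+\vr}\,|u|\big)^3\frac{|\nabla\vr|}{\sqrt{1+\vr}}\le C\ep(\mathcal Y+Z)\le C\mathcal G .
\]
Finally, since $r_0$ and $r_1$ are bounded,
\[
|F\cdot\nabla b|\le F\cdot u+C|\nabla\vr|^2+C\frac{|\nabla\vr|^3}{(1+\vr)^2}.
\]
For any $\delta>0$, the friction thus contributes at most $\mathcal G+\delta Z+C_\delta\|\nabla\vr\|_{L^2}^2$.

Inserting these bounds in \eqref{K1}, with $\delta$ small, we obtain
\[
\Lambda'+\frac{c\kappa}2\mathcal D+\int P|Wu|^2\le C\big(\mathcal G+\|\nabla\vr\|_{L^2}^2\big).
\]
We integrate in time and conclude by \eqref{U1} and \eqref{K2}.
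\end{proof}

In particular, $\sqrt{1+\vr_\ep}$ is bounded in $L^4(0,T;W^{1,4})$. Hence
\begin{equation}\label{U3}
\|\vr_\ep\|_{L^2(0,T;L^\infty)}\le C .
\end{equation}

\subsection{Passage to the limit $\ep\to0$: Proof of Theorem \ref{T1}}

\textbf{Step 1: the density.} The flux $j_\ep$ is bounded in $L^\infty(0,T;L^1)$. By \eqref{U1} and \cite{Si}, $\vr_\ep\to\vr$ in $C([0,T];L^2)$ and a.e. By \eqref{U1} and \eqref{U3}, $\vr_\ep$ is bounded in $L^{\gamma+2}(Q_T)$. Since $0\le p_\ep\le p$ and $p_\ep\to p$ locally uniformly,
\[
p_\ep(\vr_\ep)\to p(\vr)\quad\text{in }L^1(Q_T).
\]

\textbf{Step 2: the gradient of the density.} Let $g\in C_c^\infty(0,\infty)$. For small $\ep$, the function $m$ is bounded below on the support of $g$. By \eqref{U2}, $g(\vr_\ep)$ is bounded in $L^2(0,T;H^2)$. Interpolation with Step 1 gives $\nabla g(\vr_\ep)\to\nabla g(\vr)$ in $L^2(Q_T)$. Choosing $g(s)=s$ on larger and larger compact intervals, we see that $\nabla\vr_\ep\to\nabla\vr$ in measure on $\{\vr>0\}$.

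To treat the vacuum, let $\eta\in(0,1)$ and $h(s)=\min\{s,\eta(1-s)_+\}$. Then $h'=1$ on $(0,\eta/2)$ and $h'\ge-\eta$ a.e. Moreover $h^2\le4\eta m$, because $h$ is supported in $[0,1]$ and $m(s)\ge s/4$ there. From the identity
\[
\int h'(\vr_\ep)|\nabla\vr_\ep|^2=-\int h(\vr_\ep)\Delta\vr_\ep
\]
and from \eqref{U1} and \eqref{U2}, we deduce
\[
\iint_{\{\vr_\ep<\eta/2\}}|\nabla\vr_\ep|^2\le C\sqrt\eta .
\]
Hence $\nabla\vr_\ep\to0=\nabla\vr$ in measure on $\{\vr=0\}$.

Finally, $|\nabla\vr_\ep|^2$ is bounded in $L^{3/2}(Q_T)$. Indeed, $|\nabla\vr_\ep|^2/(1+\vr_\ep)$ is bounded in $L^2(Q_T)$, and $\vr_\ep$ is bounded in $L^6(Q_T)$. Vitali's theorem gives
\begin{equation}\label{strongrho}
\nabla\vr_\ep\to\nabla\vr\quad\text{in }L^2(Q_T).
\end{equation}

\textbf{Step 3: the artificial terms.} For $\phi\in C^2(\T^d)$,
\[
-\int\Delta\vr_\ep\Div\big(M(\vr_\ep)\phi\big)=\mathcal K(\vr_\ep;\phi)+\ep\int\Delta\vr_\ep\Div(\vr_\ep^2\phi).
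\]
By \eqref{U1} and \eqref{U3}, $\vr_\ep^2$ is bounded in $L^2(0,T;H^1)$. We also have $\ep\int_0^T\mathcal Y\le C$. H\"older's inequality now shows that the four quantities
\[
\ep|u_\ep||\nabla\vr_\ep|,\qquad \ep(1+\vr_\ep)^2|\nabla u_\ep|,\qquad \ep(1+\vr_\ep)^2|u_\ep|^3,\qquad \ep|\Delta\vr_\ep|\big(\vr_\ep^2+|\nabla\vr_\ep^2|\big)
\]
are $O(\ep^{1/4})$ in $L^1(Q_T)$. The remaining terms of \eqref{A2} are controlled by \eqref{U1}. So $\pt(\vr_\ep u_\ep)$ is bounded in $L^1(0,T;W^{-2,1})$.

\textbf{Step 4: the kinetic energy.} Put $z_\ep=\sqrt{\vr_\ep}\,u_\ep$, and let $z$ be its weak-$*$ limit in $L^\infty(0,T;L^2)$. By \eqref{U3}, $\vr_\ep u_\ep$ is bounded in $L^2(Q_T)$, and its weak limit is $\sqrt\vr\,z$.

Let $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$, and put $v_\ep=\chi^2(\vr_\ep)u_\ep$. On the set where $\vr_\ep\in\operatorname{supp}\chi$, we have uniform bounds for $u_\ep$ in $L^\infty(0,T;L^2)$, for $\nabla u_\ep$ in $L^2(Q_T)$, and for $\nabla\vr_\ep$ in $L^4(Q_T)$. Hence $v_\ep$ is bounded in $L^2(0,T;W^{1,4/3})$. The space $W^{1,4/3}$ embeds compactly in $L^2$ for $d\le3$, so Lemma \ref{L3} applies to $\vr_\ep u_\ep$ and $v_\ep$. It yields
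\[
|\chi(\vr_\ep)z_\ep|^2=\vr_\ep u_\ep\cdot v_\ep\to|\chi(\vr)z|^2
\]
in the sense of distributions. Both sides are bounded in $L^\infty(0,T;L^1)$, so their integrals over $Q_T$ converge. Therefore
\begin{equation}\label{zloc}
\chi(\vr_\ep)z_\ep\to\chi(\vr)z\quad\text{in }L^2(Q_T).
\end{equation}

It remains to control small and large densities. By \eqref{HF}, one of $r_0$, $r_1$ is bounded below near $0$. For small $\eta$, the bound \eqref{U1} therefore controls either $|u_\ep|^2$ or $\vr_\ep|u_\ep|^3$ in $L^1(\{\vr_\ep<\eta\})$. In both cases
\begin{equation}\label{kinvac}
\iint_{\{\vr_\ep<\eta\}}|z_\ep|^2\le C\eta^{1/3}.
\end{equation}
By \eqref{U1} and \eqref{U3},
\[
\iint_{\{\vr_\ep>K\}}|z_\ep|^2\le C\,\big|\{t:\|\vr_\ep(t)\|_{L^\infty}>K\}\big|\le CK^{-2}.
\]
If $\chi=1$ on $[\eta,K]$, then $(1-\chi(\vr_\ep))z_\ep$ is thus uniformly small in $L^2(Q_T)$, and so is its weak limit $(1-\chi(\vr))z$. Together with \eqref{zloc}, this proves
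\begin{equation}\label{strongz}
z_\ep\to z\quad\text{in }L^2(Q_T),\qquad z=0\quad\text{a.e.\ on }\{\vr=0\}.
\end{equation}
We define $u=z/\sqrt\vr$ on $\{\vr>0\}$. We may assume that $u_\ep\to u$ a.e.\ on this set.

\textbf{Step 5: friction.} The turbulent friction $r_1(\vr_\ep)|z_\ep|z_\ep$ converges in $L^1(Q_T)$ by \eqref{strongz}. Let $y$ be the weak limit of $\sqrt{r_0(\vr_\ep)}\,u_\ep$ in $L^2(Q_T)$. On $\{\vr>0\}$ it equals $\sqrt{r_0(\vr)}\,u$. On $\{\vr=0\}$ we define $u=y/\sqrt{r_0(0)}$ if $r_0(0)>0$, and $u=0$ otherwise. In both cases
\[
r_0(\vr_\ep)u_\ep\rightharpoonup\sqrt{r_0(\vr)}\,y=r_0(\vr)u\quad\text{in }L^2(Q_T),\qquad r_0(\vr)|u|^2\le|y|^2 .
\]

\textbf{Step 6: viscosity.} Let $\mathbb G$ be the weak limit of $\sqrt{\omega(\vr_\ep)}\,\nabla u_\ep$ in $L^2(Q_T)$. Define $\nabla u=\mathbb G/\sqrt{\omega(\vr)}$ on $\{\vr>0\}$. For every $g\in C_c^1(0,\infty)$ we have $g(\vr_\ep)\nabla u_\ep\rightharpoonup g(\vr)\nabla u$ in $L^2(Q_T)$. The approximate solutions satisfy \eqref{grad}, and by \eqref{strongrho} and \eqref{strongz} so does the limit.

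Next put $\mathbb B_\ep=\sqrt{1-\ep\vr_\ep}\,\A(\vr_\ep)^{1/2}$. It converges to $\A(\vr)^{1/2}$ a.e. Since $|\mathbb B_\ep|\le C(1+\vr_\ep)$, it also converges in $L^2(Q_T)$. By \eqref{U1}, $\mathbb B_\ep Du_\ep$ has a weak limit $\mathbb V$ in $L^2(Q_T)$. Multiplying by $g(\vr_\ep)$, we identify $\mathbb V=\A(\vr)^{1/2}Du$ on $\{\vr>0\}$. As $\A(0)=0$, we conclude that
\[
(1-\ep\vr_\ep)\A(\vr_\ep)Du_\ep=\mathbb B_\ep(\mathbb B_\ep Du_\ep)\rightharpoonup\A(\vr)Du\quad\text{in }L^1(Q_T),
\]
and that $\A(\vr)Du:Du\le|\mathbb V|^2$.

\textbf{Step 7: conclusion.} By \eqref{strongz}, and since $1-\ep\vr_\ep\to1$ boundedly a.e., we have in $L^1(Q_T)$
\[
\vr_\ep u_\ep\to\vr u,\qquad M(\vr_\ep)u_\ep\to\vr u,\qquad M(\vr_\ep)u_\ep\otimes u_\ep\to\vr u\otimes u .
\]
The capillary term $\mathcal K(\vr_\ep;\phi)$ converges by \eqref{strongrho}. We may also assume that $z_\ep(\tau)\to z(\tau)$ in $L^2$ and $\vr_\ep(\tau)\to\vr(\tau)$ in $H^1$ for a.e.\ $\tau$.

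Passing to the limit in the time-integrated forms of \eqref{A1} and \eqref{A2} gives \eqref{W1} and \eqref{W2}. The energy inequality \eqref{W3} follows from \eqref{Eeps} by Fatou's lemma and by weak lower semicontinuity of the $L^2$ norms of $y$ and $\mathbb V$. The regularity required in Definition \ref{Def} follows from \eqref{U1} and \eqref{U2}. This proves Theorem \ref{T1}. \qed

\section{Relative energy inequality}\label{S5}

Let $(\vr,u)$ be any weak solution and let $(\bvr,\bu)$ be as in Theorem \ref{T2}. We write $\mathcal E$ for the functional \eqref{rel} and set
\[
\sigma=\vr-\bvr,\qquad v=u-\bu,\qquad f=\frac1{\bvr}\Big(\Div\big(\A(\bvr)D\bu\big)-F(\bvr,\bu)\Big).
\]

\begin{lemma}\label{L:rel}
For a.e.\ $\tau\in(0,T)$,
\begin{multline}\label{REI}
\mathcal E(\tau)+\int_0^\tau\!\!\int\big(\A(\vr)Du:Dv+F(\vr,u)\cdot v+\vr f\cdot v\big)\\
\le\mathcal E(0)-\int_0^\tau\!\!\int\big(\vr v\otimes v:\nabla\bu+(\gamma-1)H(\vr\,|\,\bvr)\Div\bu\big)-\kappa\int_0^\tau\mathcal K(\sigma;\bu).
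\end{multline}
\end{lemma}

\begin{proof}
Put $\bar q=H'(\bvr)-\kappa\Delta\bvr$. The classical solution satisfies $\pt\bu+\nabla\bu\,\bu+\nabla\bar q=f$. We decompose
\[
\mathcal E=E(\vr,u)-\int\vr u\cdot\bu+\int\vr\Big(\frac12|\bu|^2-\bar q\Big)+\int\Big(\bvr\bar q-H(\bvr)-\frac\kappa2|\nabla\bvr|^2\Big).
\]
To the first three terms we apply, in this order, \eqref{W3}, \eqref{W2} with $\phi=\bu$, and \eqref{W1} with $\psi=\frac12|\bu|^2-\bar q$. The time derivative of the fourth term is $\int\bvr\,\pt\bar q$. After using the equation for $\bu$, we find that the left-hand side of \eqref{REI} is at most
\[
\mathcal E(0)-\int_0^\tau\!\!\int\big(\vr v\otimes v:\nabla\bu+\vr\bu\cdot\nabla\bar q+\sigma\pt\bar q+p(\vr)\Div\bu\big)-\kappa\int_0^\tau\mathcal K(\vr;\bu).
\]

We have $\pt H'(\bvr)=-\bu\cdot\nabla H'(\bvr)-p'(\bvr)\Div\bu$. The pressure terms therefore combine to
\[
\int\big(\vr\bu\cdot\nabla H'(\bvr)+\sigma\pt H'(\bvr)+p(\vr)\Div\bu\big)=(\gamma-1)\int H(\vr\,|\,\bvr)\Div\bu .
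\]
For the capillary terms we claim that
\[
\int\big(\vr\bu\cdot\nabla\Delta\bvr+\sigma\Delta\pt\bvr\big)-\mathcal K(\vr;\bu)=-\mathcal K(\sigma;\bu).
\]
Both sides are continuous in $\vr\in H^1$, so we may take $\vr$ smooth. Let $B(\alpha,\beta)=\int\alpha\,\bu\cdot\nabla\Delta\beta$. The continuity equation for $\bvr$ gives $\int\sigma\Delta\pt\bvr=B(\bvr,\sigma)$. The left-hand side is thus
\[
B(\vr,\bvr)+B(\bvr,\sigma)-B(\vr,\vr)=-B(\sigma,\sigma),
\]
as claimed.
\end{proof}

\section{Weak--strong uniqueness}\label{S6}

\begin{proof}[Proof of Theorem \ref{T2}]
The constants may now depend on $(\bvr,\bu)$. The initial data coincide, so $\mathcal E(0)=0$ and $\int\sigma=0$ at all times. By the Poincar\'e inequality, $\|\sigma\|_{H^1}^2\le C\mathcal E$. Since $|\mathcal K(\sigma;\bu)|\le C\|\sigma\|_{H^1}^2$, the right-hand side of \eqref{REI} is at most $C\int_0^\tau\mathcal E$.

On the left-hand side we use the positivity of $\A$ and the monotonicity of the friction:
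\[
\A(\vr)Du:Dv\ge\A(\vr)D\bu:Dv,\qquad F(\vr,u)\cdot v\ge r_0(\vr)|v|^2+F(\vr,\bu)\cdot v .
\]
Remark \ref{R:chain}, applied to the entries of $\A$, justifies the integration by parts
\[
\int\A(\vr)D\bu:Dv=-\int v\cdot\Div\big(\A(\vr)D\bu\big)\qquad\text{for a.e. }t .
\]
Recalling the definition of $f$, we arrive at
\begin{equation}\label{G1}
\mathcal E(\tau)+\int_0^\tau\!\!\int r_0(\vr)|v|^2\le C\int_0^\tau\mathcal E+\int_0^\tau\!\!\int v\cdot\Xi,
\end{equation}
where
\[
\Xi=\Div\Big(\big(\A(\vr)-\A(\bvr)\big)D\bu\Big)-\big(F(\vr,\bu)-F(\bvr,\bu)\big)-\sigma f .
\]

Let $g$ be any function on $[0,\infty)$ that is $C^1$ on $(0,\infty)$ and satisfies $|g(s)|\le C(1+s)^2$. Then
\[
|g(\vr)-g(\bvr)|\le C(1+\vr)|\sigma| .
\]
Indeed, this is the mean value theorem when $\frac12\min\bvr\le\vr\le2\max\bvr$, and otherwise $|\sigma|\ge c(1+\vr)$. We apply this bound to $\A$, $\A'$, $r_0$ and $s\,r_1(s)$. Using also $|\A'(\vr)|\le C(1+\vr)$, we obtain
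\[
|\Xi|\le C(1+\vr)\big(|\sigma|+|\nabla\sigma|\big).
\]
Since $1+\vr\le C(r_0(\vr)+\vr)$, Young's inequality gives
\[
v\cdot\Xi\le\frac12\big(r_0(\vr)+\vr\big)|v|^2+C(1+\vr)\big(|\sigma|^2+|\nabla\sigma|^2\big).
\]
The term containing $r_0$ is absorbed by the left-hand side of \eqref{G1}, and we are left with
\[
\mathcal E(\tau)\le C\int_0^\tau\big(1+\|\vr(t)\|_{L^\infty}\big)\,\mathcal E(t)\,\mathrm dt\qquad\text{for a.e. }\tau .
\]
The coefficient is integrable in time and $\mathcal E\in L^\infty(0,T)$. By Gr\"onwall's lemma, $\mathcal E=0$ a.e. Hence $\vr=\bvr>0$ and $u=\bu$ a.e.\ in $Q_T$.
\end{proof}

\end{document}
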